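\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Eliminating Prime Ideals at Polynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proof that an element lies in every prime ideal of a commutative ring can be turned into an identity showing that the element is nilpotent. The usual way to do so follows a tree of case distinctions, which may have exponential size. We show that the conversion takes only polynomial time if the identity is written as a straight-line program. This holds for every quantifier-free classical proof about a generic prime ideal, with negation, lemmas and abbreviations, and with divisions in the residue field nested to any fixed depth. Quantifier-free proofs by localisation likewise yield exact ideal membership in polynomial time. The tree is replaced by an induction along a chain, on the number of terms outside the prime ideal. As an example we obtain Suslin's lemma over an arbitrary ring with $d+1$ resultants in place of $2^d$.
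\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that an element $u$ of a commutative ring is nilpotent is to show that it lies in an arbitrary prime ideal $P$, and to invoke Krull's Lemma. If the hypotheses are finitely many equations $f_1=\dots=f_m=0$, then the conclusion is witnessed by an identity
\begin{equation}\label{cert}
u^e=g_1f_1+\dots+g_mf_m
\end{equation}
in which no prime ideal occurs. Schuster \cite{Sch} studied the theorem that the nonconstant coefficients of an invertible polynomial are nilpotent. He turned the proof with $P$ into an induction over a finite partial order, read off the exponent, and left open how far his pattern extends. That $P$ can be removed in some way is well understood, through dynamical algebra \cite{CLR,LQ} and through later general forms of the method \cite{RSW,SW,PSW}.

But at what cost? These methods follow the case distinctions between $t\in P$ and $t\notin P$, and $N$ such distinctions can make a tree with $2^N$ leaves. In Schuster's example the tree shrinks to a grid once equal subtrees are identified. In general this does not help. Consider the equations
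\begin{equation}\label{php}
x_{i1}+\dots+x_{in}=1\quad(1\le i\le n+1),\qquad x_{ij}x_{i'j}=0\quad(i\ne i').
\end{equation}
Modulo $P$ each row has a nonzero entry and no column has two, which is absurd by counting. To reach this contradiction by branching on $x_{ij}\in P$ is to refute the pigeonhole clauses by resolution, and that takes exponentially many steps even with sharing \cite{Hak}. The effective Nullstellensatz \cite{Kol} ignores the given proof, and leads to a linear system of exponential size. Prime ideals might thus be dispensable in principle and yet shorten proofs exponentially. Whether they do is the quantitative side of Hilbert's Programme in algebra \cite{CL}.

We prove that for quantifier-free proofs they do not.
\begin{enumerate}
\item From a classical proof of $u\in P$, of size $S$ and with $N$ atoms, one can construct in polynomial time a straight-line program of length $O(NS\log S)$ for an identity \eqref{cert}. The time remains polynomial if the proof uses inverses in the residue field, nested to a fixed depth (Theorem~\ref{krull}).
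\item From a classical proof that $u=0$ in the local ring at $P$ one can construct in polynomial time an identity \eqref{cert} with $e=1$ (Theorem~\ref{local}).
\item Suslin's lemma for a monic polynomial of degree $d$ holds over every ring with $d+1$ resultants (Theorem~\ref{suslin}). Yengui's general construction \cite{Yen} produces up to $2^d$.
\end{enumerate}
We do not treat lemmas with quantifiers, and our bound is exponential in the nesting depth of inverses.

The idea is to count the terms $p_1,\dots,p_N$ outside $P$ rather than to ask which they are. Their number is the degree of $\prod_i(1+p_iT)$ modulo $P$. Once this degree is fixed, the truth value of each assertion $p_i\in P$ is given by a rational function, and the whole classical proof becomes a computation in a ring. What remains is an induction with $N+1$ steps.

The closest earlier results belong to proof complexity. Grochow and Pitassi \cite{GP} simulate extended Frege proofs by identities written as programs. There the atoms are Boolean variables, so that their truth values are in the ring from the start. Part, Thapen and Tzameret \cite{PTT} and Alekseev \cite{Ale} translate reasoning that is positive in the equations, where a disjunction is simply a product, into calculi with a square-root rule; see also \cite{AH}. The difficulty we address is the negation of an arbitrary equation. The device of expressing negation by fixing a count goes back to Berkowitz's slice functions, and was applied to proofs by Atserias, Galesi and Pudl\'ak \cite{AGP}. Our formula for the truth values is the diagonal case of the classical formulas for generalised inverses in terms of a characteristic polynomial \cite{Dec}.

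\subsection{Preliminaries}

\subsubsection{Foundations}

Our theorems are about finite lists of symbols, and their proofs describe algorithms. Prime ideals occur only when we explain what the symbols mean. Rings are commutative with unit, and the constants implied by $O(\cdot)$ are absolute.

\subsubsection{Programs}

A \emph{program} over a polynomial ring $\Z[X]=\Z[X_1,X_2,\dots]$ is a finite list of polynomials, its \emph{terms}. Each term is given as $0$, as $1$, as an indeterminate, or as the sum, difference or product of two earlier terms. The \emph{length} is the number of terms. A power $t^e$ costs $O(\log e)$ further terms, by repeated squaring.

A \emph{certificate} for $u$ from $f_1,\dots,f_m$ is a program with terms $u,f_j,g_j$, together with an exponent $e$ in binary, such that \eqref{cert} holds in $\Z[X]$. It can be evaluated in any ring, without divisions or tests. For $u=1$ it is a Hilbert-like refutation in the Ideal Proof System \cite{GP}, with no Boolean axioms and no restriction on the degree.

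Several rules below have as a side condition that some identity between terms holds in the polynomial ring. It does not matter how such identities are verified. Our algorithms never test one, and the output is correct whenever the identities in the input are.

\subsubsection{Proofs}

To each term $t$ belongs a propositional atom $[t]$, read as $t\in P$. The \emph{prime axioms} are the following clauses, for terms $a,b,c$:
\begin{gather*}
[0],\qquad \neg[1],\qquad \neg[a]\vee\neg[b]\vee[c]\quad\text{if }c=a+b,\\
\neg[a]\vee[c],\qquad\neg[b]\vee[c],\qquad\neg[c]\vee[a]\vee[b]\quad\text{if }c=ab.
\end{gather*}
For classical logic we use \emph{extended resolution}. Clauses are sets of literals. From $C\cup\{x\}$ and $C'\cup\{\neg x\}$ one may infer $C\cup C'$. For literals $\ell,\ell'$ one may introduce a new variable $q$ abbreviating $\ell\wedge\ell'$, with the clauses
\[
\neg q\vee\ell,\qquad\neg q\vee\ell',\qquad q\vee\neg\ell\vee\neg\ell'.
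\]
A \emph{refutation} ends with the empty clause. This system is polynomially equivalent to extended Frege \cite{CR}. It therefore simulates propositional natural deduction and sequent calculus, with cuts and with sharing. It also simulates induction over polynomial-time properties of the truth values \cite{Coo75}, as in counting arguments or in the choice of a largest index $i$ with $a_i\notin P$.

Let $u,f_1,\dots,f_m\in\Z[X]$. A \emph{prime proof} of $u$ from $f_1,\dots,f_m$ is a program together with a refutation of
\[
\text{prime axioms},\qquad[f_1],\dots,[f_m],\qquad\neg[u].
\]
Its \emph{size} is the sum of the length of the program, the number of clauses, and the number of occurrences of literals.

To allow for division, a prime proof \emph{of depth $D$} may use further indeterminates, the \emph{inverses}, which come in layers $1,\dots,D$. Each inverse $Y$ is attached to a term $p$ that involves only $X$ and lower layers, and brings the axiom $[p(1-pY)]$. One now reads $[t]$ as $t=0$ in the residue field of $P$, and $Y$ as $p^{-1}$ if $p\neq0$ there. Definitions by cases are included, since $a+pY(b-a)$ equals $a$ if $p=0$ and $b$ otherwise.

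\section{Reduced Rings}

We begin with proofs that need no case distinctions, and use only that a square root of zero is zero. A \emph{derivation} of $u$ from \emph{hypotheses} $f_1,\dots,f_m$ is a program with a list $t_1,\dots,t_l$ of some of its terms, the \emph{lines}. The first $m$ lines are the hypotheses, among which we always count $0$, and the last line is $u$. Each line $t_j$ with $j>m$ comes with an identity
\begin{equation}\label{rule}
t_j^2=c\,t_a+c'\,t_b\qquad(a,b<j),
\end{equation}
where $c,c'$ are terms. The \emph{size} is $l$ plus the length of the program. A linear step $t=ct_a+c't_b$ is a special case, as one sees by multiplying by $t$. So a linear combination of $r$ lines can be added at cost $O(r)$.

To obtain a certificate we work backwards from the conclusion, as in the computation of gradients by Baur and Strassen \cite{BS}.

\begin{lemma}\label{extract}
From a derivation of size $L$ one can construct in polynomial time a certificate of length $O(L\log L)$ with $e\le2^L$.
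\end{lemma}

\begin{proof}
For $j=l,l-1,\dots,m$ we define polynomials $g_{ij}$ such that
\[
u^{2^{l-j}}=\sum_{i\le j}g_{ij}t_i .
\]
We start with $g_{ll}=1$ and $g_{il}=0$ for $i<l$. Given the identity for some $j>m$, put $s=u^{2^{l-j}}$, $g=g_{jj}$ and $\lambda_j=s+gt_j$. By \eqref{rule},
\[
s^2=g^2t_j^2+\lambda_j(s-gt_j)=g^2c\,t_a+g^2c'\,t_b+\lambda_j\sum_{i<j}g_{ij}t_i ,
\]
which is the identity for $j-1$. For $j=m$ we have \eqref{cert}.

Only the $g_{jj}$ and the $g_{im}$ have to be computed. Step $j$ creates two summands, $g^2c$ and $g^2c'$. By the time the former is needed it has been multiplied by $\lambda_{j-1}\cdots\lambda_{\max(a,m)+1}$, and similarly for the latter. Every interval of indices is a disjoint union of $O(\log L)$ dyadic intervals. The products of the $\lambda_i$ over the $O(L)$ dyadic intervals cost one multiplication each, performed as soon as their factors are known. Hence each step costs $O(\log L)$ further terms.
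\end{proof}

\section{A Proof Pattern}

Let $A=\Z[X]$ and $p_1,\dots,p_n\in A$. Define $\sigma_k$ and $\tau_{i,k}$ by
\[
\prod_j(1+p_jT)=\sum_k\sigma_kT^k,\qquad\prod_{j\ne i}(1+p_jT)=\sum_k\tau_{i,k}T^k .
\]
Then $\sigma_0=1$, $\tau_{i,-1}=\tau_{i,n}=0$, and
\begin{equation}\label{rec}
\sigma_k=\tau_{i,k}+p_i\tau_{i,k-1}\qquad(0\le k\le n).
\end{equation}
All of these polynomials can be computed from the $p_i$ with $O(n^2)$ operations.

For heuristic purposes, let $P$ be a prime ideal. Exactly $k$ of the $p_i$ lie outside $P$ if and only if $\sigma_k\notin P$ and $\sigma_{k+1},\dots,\sigma_n\in P$. In this case $\tau_{i,k-1}/\sigma_k$ is the inverse of $p_i$ modulo $P$ for every $p_i\notin P$. The formula does not depend on which $k$ of the $p_i$ these are. We shall therefore do induction along the chain of ideals
\[
0\subseteq(\sigma_n)\subseteq(\sigma_{n-1},\sigma_n)\subseteq\dots\subseteq(\sigma_0,\dots,\sigma_n)=A .
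\]

Let $Y=(Y_1,\dots,Y_n)$ be new indeterminates, and put
\[
r_i=p_i(1-p_iY_i).
\]
Given a bound $E$, we associate with each $t\in A[Y]$ of degree at most $E$ in $Y$ the elements
\[
t^{[k]}=\Bigl(W^E\,t(\tau_{1,k-1}/W,\dots,\tau_{n,k-1}/W)\Bigr)\Big|_{W=\sigma_k}\in A\qquad(0\le k\le n).
\]
The map $t\mapsto t^{[k]}$ is $A$-linear.

\begin{theorem}\label{pattern}
Let $u,f_1,\dots,f_m\in A$ and $z\in A[Y]$. Suppose given a derivation over $A[Y]$, of size $L$ and with the $p_i$ among its terms, of $u$ from
\[
f_1,\dots,f_m,\quad r_1,\dots,r_n,\quad z .
\]
Put $E=2^L$. Then one can construct in polynomial time a derivation over $A$, of size $O((n+1)L)$, of $u$ from
\[
f_1,\dots,f_m,\quad z^{[0]},\dots,z^{[n]} .
\]
For any term $t$ of the given program and any $k$, the element $t^{[k]}$ can be computed with $O(L)$ further operations.
\end{theorem}

The hypothesis $z$ is needed only in Section~\ref{secloc}. If $z=0$, then all $z^{[k]}$ vanish.

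\begin{proof}
Note that $n\le L$. Setting $Y=0$ in a copy of the given program yields a program over $A$ for $u$, the $f_j$ and the $p_i$. By descending induction on $k=n,\dots,0$ we produce the lines
\[
(\mathrm a_k)\quad up_i\tau_{i,k}\ \ (1\le i\le n),\qquad\qquad(\mathrm b_k)\quad u\sigma_k ,
\]
at cost $O(L)$ for each $k$. This suffices, because $(\mathrm b_0)$ is $u$.

The lines $(\mathrm a_n)$ are $0$. For $k<n$ the lines $(\mathrm a_k)$ follow from $(\mathrm b_{k+1})$ and $(\mathrm a_{k+1})$, since by \eqref{rec}
\[
(up_i\tau_{i,k})^2=(up_i\tau_{i,k})\cdot u\sigma_{k+1}-(u\tau_{i,k})\cdot up_i\tau_{i,k+1}.
\]

It remains to obtain $(\mathrm b_k)$ from $(\mathrm a_k)$. Run the given program with $\tau_{i,k-1}/W$ in place of $Y_i$, keeping numerators and denominators apart and never cancelling. This takes at most four operations per term. Each term $t$ gets a numerator in $A[W]$ and a denominator $W^{a(t)}$. The exponent of a compound term is the sum of two earlier ones, so $a(t)\le E$. As $W$ is not a zero divisor, every identity between terms gives an identity in $A[W]$ once the denominators are cleared. Now put $W=\sigma_k$. We write $\bar t$ for the resulting numerator and $d_t=\sigma_k^{a(t)}$ for the denominator. In particular $t^{[k]}=\sigma_k^{E-a(t)}\bar t$, which proves the last assertion of the theorem.

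For each line $t$ of the given derivation, in order, we compute a power $\mu_t$ of $\sigma_k$ and produce the line $u\mu_t\bar t$.

\emph{Case 1.} If $t=f_j$, then $\bar t=d_tf_j$. Take $\mu_t=1$.

\emph{Case 2.} If $t=z$, take $\mu_t=\sigma_k^{E-a(t)}$. Then $u\mu_t\bar t=uz^{[k]}$.

\emph{Case 3.} If $t=r_i$, then the substitution turns $t$ into $p_i(W-p_i\tau_{i,k-1})/W$. By \eqref{rec} we get $\sigma_k\bar t=d_tp_i\tau_{i,k}$. Take $\mu_t=\sigma_k$. Then $u\mu_t\bar t$ is $d_t$ times a line from $(\mathrm a_k)$.

\emph{Case 4.} Suppose that $t^2=cv+c'w$ with earlier lines $v,w$. Clearing denominators gives $\Delta\bar t^{\,2}=\alpha\bar v+\beta\bar w$, where
\[
\Delta=d_cd_vd_{c'}d_w,\qquad\alpha=d_t^2\,\bar c\,d_{c'}d_w,\qquad\beta=d_t^2\,\bar c'd_cd_v .
\]
Take $\mu_t=\Delta\mu_v\mu_w$. Then
\[
(u\mu_t\bar t)^2=(u\mu_t\alpha\mu_w)\cdot u\mu_v\bar v+(u\mu_t\beta\mu_v)\cdot u\mu_w\bar w ,
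\]
which is an instance of \eqref{rule}.

Case 2 occurs once and costs $O(L)$; each other case costs $O(1)$. The exponent of $\sigma_k$ in $\mu_t$ is at most $4E$ plus the sum of two earlier such exponents, and so is $2^{O(L)}$. The algorithm keeps all exponents in binary.

The last line is $u$, and $\bar u=d_uu$. We have thus produced $u^2\sigma_k^b$ for some $b\le2^{O(L)}$. Choose $h=O(L)$ with $2^h\ge b+2$. Then $(u\sigma_k)^{2^h}$ is a multiple of $u^2\sigma_k^b$, by a factor that costs $O(h)$ operations. Taking $h$ square roots by \eqref{rule}, we arrive at $u\sigma_k$.
\end{proof}

\section{Krull's Lemma with Finite Induction}

\subsection{Clauses as Polynomials}

Formal inverses turn truth values into idempotents, as in the passage to a reduced zero-dimensional ring \cite{LQ}. Logic can then be arithmetised in the familiar way \cite{GP}.

Given a refutation, take a new indeterminate $Y_t$ for each of its atoms $[t]$, and put
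\[
\varepsilon_t=tY_t,\qquad\varepsilon'_t=1-\varepsilon_t,\qquad r_t=t\,\varepsilon'_t .
\]
Assign a polynomial $|\ell|$ to each literal by
\[
\bigl|[t]\bigr|=\varepsilon'_t,\qquad|\neg\ell|=1-|\ell|,\qquad|q|=|\ell|\,|\ell'|\ \text{ if $q$ abbreviates $\ell\wedge\ell'$}.
\]
For a clause $C$ put $\pi_C=\prod_{\ell\in C}(1-|\ell|)$.

\begin{lemma}\label{logic}
Suppose given a refutation of size $S$ from prime axioms and further clauses $C_1,\dots,C_m$, which may contain abbreviations. For any term $u$ one can construct in polynomial time a derivation of size $O(S)$ of $u$ from the $r_t$ and $u\pi_{C_1},\dots,u\pi_{C_m}$.
\end{lemma}

\begin{proof}
We first derive $I_\ell=|\ell|(1-|\ell|)$ for every literal $\ell$. We have $I_{[t]}=Y_tr_t$ and $I_{\neg\ell}=I_\ell$. If $q$ abbreviates $\ell\wedge\ell'$, then $I_q=|\ell'|I_\ell+|\ell|^2I_{\ell'}$. The three clauses that define $q$ have the polynomials $|\ell'|I_\ell$, $|\ell|I_{\ell'}$ and $I_q$, which are thus derivable too.

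We next derive $\pi_C$ for the prime axioms. For $[0]$ it is $0$, and for $\neg[1]$ it is $r_1$. For the others we use
\begin{gather*}
\varepsilon'_a\varepsilon'_b\varepsilon_c=Y_c(\varepsilon'_br_a+\varepsilon'_ar_b)\qquad\text{if }c=a+b,\\
\varepsilon'_a\varepsilon_c=Y_cb\,r_a,\qquad\varepsilon'_b\varepsilon_c=Y_ca\,r_b,\qquad\varepsilon'_c\varepsilon_a\varepsilon_b=Y_aY_b\,r_c\qquad\text{if }c=ab.
\end{gather*}
If two literals in one of these clauses coincide, then the repeated factor is removed by one use of \eqref{rule}. Indeed, the product with the repetition divides the square of the product without it.

Multiplying by $u$, we have the line $u\pi_C$ for every initial clause $C$. For a resolution step, where we may assume $x\notin C$ and $\neg x\notin C'$, we have
\[
u\pi_{C\cup C'}=\pi_{C'\setminus C}\cdot u\pi_{C\cup\{x\}}+\pi_{C\setminus C'}\cdot u\pi_{C'\cup\{\neg x\}} .
\]
The two factors cost a number of operations linear in the size of the resolvent. The empty clause gives the line $u$.
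\end{proof}

\subsection{The Elimination}

\begin{theorem}\label{krull}
There is an absolute constant $K$ with the following property. Suppose given a prime proof of $u$ from $f_1,\dots,f_m$, of size $S$ and depth $D$, with at most $N$ atoms and at most $N$ inverses. Put $L=(KN)^{D+1}S$. Then one can construct, in time polynomial in $L$, a certificate for $u$ from $f_1,\dots,f_m$ of length $O(L\log L)$ with $e\le2^L$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{logic}. The clauses other than prime axioms are of two kinds. The first kind is $[h]$, where $h$ is one of the $f_j$ or is $p(1-pY)$ for an inverse $Y$; here $u\pi_C=uY_hh$. The second kind is $\neg[u]$; here $u\pi_C=r_u$.

Regard the new indeterminates $Y_t$ as inverses in layer $D+1$. We then have a derivation of size $O(S)$ of $u$ from the $f_j$ and from the polynomials $p(1-pY)$ of all layers.

Now apply Theorem~\ref{pattern}, with $z=0$, to the layers $D+1,D,\dots,1$ in turn. At each stage $A$ is the polynomial ring in $X$ and the lower layers. It contains $u$, the other hypotheses, and the terms to which the current inverses are attached. Each application multiplies the size by $O(N)$. We end with a derivation over $\Z[X]$ of $u$ from the $f_j$, of size at most $L$. Lemma~\ref{extract} completes the proof.
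\end{proof}

For $D=0$ the length is $O(NS\log S)$. The equations \eqref{php}, for instance, have a certificate of polynomial length for $u=1$, because the pigeonhole principle has extended resolution proofs of polynomial size \cite{Coo76}.

\subsection{About Size}

Theorem~\ref{krull} has an easy converse. A certificate of length $l$ gives a prime proof of depth $0$ and size $O(l+m+\log e)$: infer the $[g_jf_j]$, then $[u^e]$, and descend to $[u]$ along a program for $u^e$. Thus, for every fixed depth, prime proofs and certificates simulate each other polynomially.

An exponential $e$ cannot be avoided, which is why identities have to be written as programs. The hypotheses $X_i^2-X_{i+1}$ for $0\le i<n$, together with $X_n$, have a prime proof of $X_0$ of size $O(n)$. They define the ring $\Z[X_0]/(X_0^{2^n})$, and so $e\ge2^n$.

Nor can the $n+1$ cases in Theorem~\ref{pattern} be merged. Let $p_i=X_i$, and consider a locally closed subset of $\operatorname{Spec}A$ on which there are regular functions $Y_i$ with $r_i=0$. On this subset each locus $p_i=0$ is both open and closed. The subset therefore contains at most one of the $n+1$ nested primes $(X_{k+1},\dots,X_n)$.

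\section{Localisation with Finite Induction}\label{secloc}

The other common use of a prime ideal is to localise at it. An element of a ring $R$ that vanishes in every $R_P$ is zero, and not merely nilpotent. We can keep this precision.

Besides $[t]$ we now admit atoms $\loc t$, read as $t=0$ in $R_P$. The \emph{local axioms} are $\loc0$ and
\begin{gather}
\loc a\rightarrow[a],\label{L1}\\
\loc a\wedge\loc b\wedge\neg[s]\rightarrow\loc t\qquad\text{if }st=ca+c'b\text{ for terms }c,c'.\label{L2}
\end{gather}
With $s=1$, axiom \eqref{L2} says that the elements vanishing in $R_P$ form an ideal. For general $s$ it permits division by units. A \emph{local proof} of $u$ from $f_1,\dots,f_m$ is a program over $\Z[X]$ together with a refutation of
\[
\text{prime axioms},\qquad\text{local axioms},\qquad\loc{f_1},\dots,\loc{f_m},\qquad\neg\loc u .
\]

\begin{theorem}\label{local}
From a local proof of $u$ from $f_1,\dots,f_m$ one can construct in polynomial time a program with terms $g_1,\dots,g_m$ such that $u=g_1f_1+\dots+g_mf_m$.
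\end{theorem}

\begin{proof}
We first dispose of \eqref{L1}. The clause $\loc a\wedge\neg[a]\rightarrow\loc u$ is an instance of \eqref{L2}, since $au=ua+0a$, and it yields \eqref{L1} by resolution with $\neg\loc u$. So we may assume that \eqref{L1} is not used.

\emph{Step 1: defining the local atoms.} Let $M$ be the number of atoms $\loc t$, including $\loc u$. For each of them we introduce literals $z_t^0,\dots,z_t^{M+1}$. We let $z_t^0$ be the true literal $[0]$ if $t$ is $0$ or one of the $f_j$, and the false literal $\neg[0]$ otherwise. We let $z_t^{j+1}$ abbreviate
\[
z_t^j\vee\bigvee\bigl(z_a^j\wedge z_b^j\wedge\neg[s]\bigr),
\]
where the disjunction ranges over the instances of \eqref{L2} in the proof that have the conclusion $\loc t$. As usual, $\ell\vee\ell'$ stands for $\neg(\neg\ell\wedge\neg\ell')$.

The following assertions have extended resolution proofs that can be written down in polynomial time. First, $z_t^j\rightarrow z_t^{j'}$ for $j\le j'$. Secondly, if the vectors $z^j$ and $z^{j+1}$ agree, then so do $z^{j+1}$ and $z^{j+2}$, since the same circuit is applied to equivalent inputs. Put $\delta_{jt}=z_t^{j+1}\wedge\neg z_t^j$. By the first assertion no $t$ satisfies $\delta_{jt}$ for two values of $j$. By both assertions, if $\delta_{Mt}$ holds for some $t$, then for each $j=0,\dots,M$ there is a $t$ with $\delta_{jt}$. This contradicts the pigeonhole principle, for which we use Cook's proof \cite{Coo76}. Hence $z_t^{M+1}\rightarrow z_t^M$ for all $t$.

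It follows that the instances of \eqref{L2} in the proof, as well as $\loc0$ and the $\loc{f_j}$, become provable when each $\loc t$ is replaced by $z_t^M$. Making this replacement throughout, we obtain a refutation of polynomial size from prime axioms and the single clause $\neg z_u^M$.

\emph{Step 2: the truth values are annihilators.} Let $\mathfrak a$ be the ideal of $\Z[X][Y]$ generated by the $f_j$ alone. We claim that $|z_t^j|\,t\in\mathfrak a$ for all $j$ and $t$. For $j=0$ this holds because $|[0]|=1$ and $|\neg[0]|=0$. For an instance of \eqref{L2} we have
\[
\bigl|z_a^j\wedge z_b^j\wedge\neg[s]\bigr|\,t=|z_a^j|\,|z_b^j|\,Y_s\,st
=Y_sc\,|z_b^j|\cdot|z_a^j|\,a+Y_sc'|z_a^j|\cdot|z_b^j|\,b .
\]
Moreover $|\ell\vee\ell'|=|\ell|+(1-|\ell|)|\ell'|$. The claim follows by induction on $j$. Carrying $m$ coefficients through this induction, we get a program of polynomial length for an identity
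\begin{equation}\label{ann}
zu=\sum_jh_jf_j,\qquad\text{where }z=|z_u^M| .
\end{equation}

\emph{Step 3: patching.} The clause $\neg z_u^M$ has the polynomial $z$. Lemma~\ref{logic}, applied to the term $1$, thus gives a derivation of $1$ from $z$ and the $r_t$. Add the $h_j$ to its program, and let $n$ be the number of atoms $[t]$. By Theorem~\ref{pattern} and Lemma~\ref{extract} we get a program of polynomial length for an identity
\[
1=\sum_{k=0}^nc_kz^{[k]}
\]
in $\Z[X]$. The map $t\mapsto t^{[k]}$ is $\Z[X]$-linear, so \eqref{ann} gives $z^{[k]}u=\sum_jh_j^{[k]}f_j$. Therefore
\[
u=\sum_j\Bigl(\sum_kc_kh_j^{[k]}\Bigr)f_j .\qedhere
\]
\end{proof}

Theorem~\ref{local} also covers the local--global principle for linear systems. To express a column $v$ by columns $w_1,w_2,\dots$, view all of them as linear forms in new indeterminates $Z_i$, and add the $w_j$ and all products $Z_iZ_{i'}$ to the hypotheses. A local proof of $v$ then gives an identity. Comparing its parts of degree one in $Z$, we see that the coefficients of the $w_j$, taken at $Z=0$, solve the system modulo the $f_j$.

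\section{A Concrete Example: Suslin's Lemma}

Let $v_1,\dots,v_n\in R[T]$ generate the unit ideal, with $v_1$ monic of degree $d\ge1$. Suslin's lemma \cite{Sus} is a key step in solving Serre's problem. It says that the resultants of $v_1$ with the first entries of suitable elementary transforms of $(v_2,\dots,v_n)$ generate $R$. Yengui \cite{Yen} made its proof constructive for every ring, with up to $2^d$ resultants. Polynomially many are known to suffice if $R$ contains enough elements with invertible differences \cite{LY}. Our pattern needs no such hypothesis: the characteristic polynomial of $v_2$ takes the place of $\prod_i(1+p_iT)$.

\begin{theorem}\label{suslin}
Let $R$ be any ring, let $n\ge3$, and let $\sum_iu_iv_i=1$ in $R[T]$, with $v_1$ monic of degree $d\ge1$. There are $\tau_0,\dots,\tau_d\in R[T]$ and $c_0,\dots,c_d\in R$ such that
\[
\sum_{k=0}^dc_k\Res\Bigl(v_1,\;v_2+\tau_k\sum_{i\ge3}u_iv_i\Bigr)=1 .
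\]
They are computed from the coefficients of $v_1$, and of the remainders of $u_2$ and $v_2$ modulo $v_1$, by a program of length polynomial in $d$.
\end{theorem}

\begin{proof}
The algebra $B=R[T]/(v_1)$ is free of rank $d$, and $\Res(v_1,w)$ is the norm $\Nm(w)$ of the class of $w$. Let $a$ and $a'$ be the classes of $v_2$ and $u_2$. The class of $\sum_{i\ge3}u_iv_i$ is $b=1-aa'$. We may assume that $R$ is the polynomial ring over $\Z$ in the coefficients of $v_1$, $a$ and $a'$.

Define $\sigma_k\in R$ by $\Nm(1+Za)=\sum_k\sigma_kZ^k$, and define $\tau_k\in B$ by $\tau_{-1}=0$ and
\[
\sigma_k=\tau_k+a\tau_{k-1},
\]
in analogy with \eqref{rec}. By the Cayley--Hamilton theorem, $\tau_d=0$. Put
\[
w_k=a+\tau_kb,\qquad\rho_k=\Nm(w_k),\qquad J_k=(\sigma_{k+1},\dots,\sigma_d).
\]
Direct computation gives
\begin{gather*}
a^{d-k}\tau_k=\sum_{l=k+1}^d(-1)^{l-k-1}\sigma_l\,a^{d-l},\qquad
a^{d-k+1}=a^{d-k}w_k-b\,a^{d-k}\tau_k,\\
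\sigma_k=w_k+a(\tau_ka'+\tau_{k-1}-1).
\end{gather*}
The first two identities show that $a^{d-k+1}\in w_kB+J_kB$. By the third, $\sigma_k^{d-k+1}\equiv w_kh_k$ modulo $J_kB$ for some $h_k\in B$. Taking norms,
\begin{equation}\label{step}
\sigma_k^{d(d-k+1)}\equiv\rho_k\Nm(h_k)\pmod{J_k}.
\end{equation}

The element $h_k$ and the coefficients of the $\sigma_l$ in the congruence in $B$ are computed by the formulas above, with polynomially many operations. The same holds for the coefficients in \eqref{step}. To see this, run a division-free program for the determinant \cite{Ber} on the two congruent matrices of multiplication. Carry the congruence through each operation, using $xy-x'y'=x(y-y')+(x-x')y'$ for products.

By \eqref{step}, $\sigma_k$ has a derivation of polynomial size from $\rho_k,\sigma_{k+1},\dots,\sigma_d$. Descending from $k=d$ to $k=0$, we obtain a derivation of $\sigma_0=1$ from $\rho_0,\dots,\rho_d$. Lemma~\ref{extract} supplies the $c_k$. Finally, lift the $\tau_k$ to polynomials of degree less than $d$.
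\end{proof}

\section{Conclusion}

In quantifier-free arguments, Krull's Lemma and the local--global principle save no more than a polynomial amount of work. One induction, along a chain with one step for each atom, removes the prime ideal from all such arguments. The classical proof does not have to be made intuitionistic first, since its negations become subtractions.

The corresponding statement for other ideal objects may well be false. Schuster \cite{Sch} points to Dedekind's Prague Theorem as a further case to study, and that theorem has a short proof with a valuation ring. It implies the following. If $T^{2n}+c_1T^{2n-1}+\dots+c_{2n}$ has a monic factor $T^n+a_1T^{n-1}+\dots+a_n$, then $Q_n(a_1,c_1,\dots,c_{2n})=0$ for a fixed integer polynomial $Q_n$ that is monic in its first argument. Substitute for the $c_j$ the coefficients of $\prod_{i=1}^{2n}(T+2^i)$, at a cost of $O(n^2)$ operations. The result is a monic polynomial in one variable with at least $\binom{2n}{n}$ integer roots. The $\tau$-conjecture of Shub and Smale \cite{SS} bounds the number of such roots polynomially in the length of a program. Under that conjecture, every program for any such $Q_n$ has exponential length.

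For prime ideals, we leave open whether the dependence on the depth $D$ in Theorem~\ref{krull} can be made polynomial. This would bring under the theorem every quantifier-free correctness proof of a polynomial-time algorithm over fields, however its zero tests depend on one another.

\end{document}
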